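\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Davenport's estimate for skew products on the $2$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the correlation of the M\"obius function with a skew product on the $2$-torus is $O(N\log^{-A}N)$ for every $A$, provided that the cocycle is H\"older continuous of exponent greater than $1/2$. The bound is uniform in the rotation number and in the starting point, and it covers the irregular flows. It can be replaced by a power saving if and only if the Dirichlet $L$-functions have a common zero-free half-plane.
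\end{abstract}

\maketitle

\section{Introduction}

By a flow $\mathscr X=(T,X)$ we mean a continuous self-map $T$ of a compact metric space $X$. The M\"obius function $\mu$ is called linearly disjoint from $\mathscr X$ when
\begin{equation}\label{disj}
\sum_{n\le N}\mu(n)f(T^nx)=o(N)
\end{equation}
for all $f\in C(X)$ and $x\in X$. Sarnak's conjecture \cite{Sar} predicts this whenever the entropy is zero. The oldest case, a rotation of $\T=\R/\Z$, came with an error term: Davenport \cite{Dav} proved that
\[
\sum_{n\le N}\mu(n)e(n\alpha)\ll_A N\log^{-A}N
\]
for every $A$, uniformly in $\alpha$. A saving of this strength is what applications to prime numbers require. It is also known for nilflows \cite{GT} and for affine maps of zero entropy on tori and nilmanifolds \cite{LS}.

The simplest distal flows which are not homogeneous are the skew products of $\T^2$,
\begin{equation}\label{skew}
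T(x,y)=(ax+\alpha,\ cx+dy+h(x)),
\end{equation}
where $a,d\in\{\pm1\}$, $c\in\Z$, $\alpha\in\R$, and $h:\T\to\R$ is continuous. Furstenberg \cite{Fur} showed that their Birkhoff averages may diverge even when $h$ is analytic. Liu and Sarnak \cite[Theorem 1.2]{LS} proved \eqref{disj} for all $\alpha$ when
\[
e^{-\tau_2|m|}\ll|\hat h(m)|\ll e^{-\tau|m|}.
\]
Their argument gives a rate in some ranges of the parameters. In the remaining range it rests on the criterion of K\'atai \cite{Kat} and Bourgain--Sarnak--Ziegler \cite{BSZ}, and gives none.

Later work, which takes $a=d=1$, has concentrated on the regularity of $h$. Ku{\l}aga-Przymus and Lema\'nczyk \cite{KL} treated $h\in C^{1+\ve}$ with generic $\alpha$. For all $\alpha$, Wang \cite{Wan} treated analytic $h$, Huang, Wang and Ye \cite{HWY} treated $C^\infty$, Kanigowski, Lema\'nczyk and Radziwi{\l}{\l} \cite{KLR1} treated $C^{2+\ve}$ with mean zero, and de Faveri \cite{dF} reached $C^{1+\ve}$. With logarithmic averages, continuity suffices \cite{HTX}. There is also a prime number theorem for uniquely ergodic analytic skew products \cite{KLR2}.

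These theorems are qualitative. A rate is known for Furstenberg's example \cite{LS2}, but as far as we know, a bound of Davenport's strength for all $\alpha$ has not been available even for analytic $h$. The recent estimates for two-point correlations of $\mu$ \cite{OA1,Lic} bear on the problem through van der Corput's inequality, but they save less than one power of $\log N$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $T$ be of the form \eqref{skew}, with $h$ H\"older continuous of exponent $\beta>1/2$, and let $f$ be a H\"older continuous function on $\T^2$. Then for every $A>0$, every $x\in\T^2$ and $N\ge2$,
\begin{equation}\label{main}
\sum_{n\le N}\mu(n)f(T^nx)\ll N\log^{-A}N.
\end{equation}
The implied constant depends only on $A$, $\beta$, $c$, $f$ and the H\"older constant of $h$. In particular it is independent of $\alpha$ and $x$.
\end{theorem}

This includes every $C^1$ or Lipschitz skew product. As in Davenport's theorem, the constant is ineffective. The only obstacle to a power saving lies in the zeros of $L$-functions.

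\begin{theorem}\label{thm2}
The following statements are equivalent.
\begin{itemize}
\item[(i)] There is $\sigma_0<1$ such that no Dirichlet $L$-function vanishes in $\Re s>\sigma_0$.
\item[(ii)] For every $\beta>1/2$ there is $\delta>0$ such that, for Lipschitz $f$, the sum in \eqref{main} is $O(N^{1-\delta})$, with the same uniformity.
\end{itemize}
\end{theorem}

Statement (i), with $\sigma_0=7/8$, is the main result of the recent preprint \cite{OA2}, and granting that result, (ii) holds. None of our proofs uses it.

We do not reach the exponents $\beta\le1/2$. We show in the Appendix that Theorem~\ref{thm1} for all $\beta>0$ would save an arbitrary power of $\log N$ in sums of $\mu$ over almost all intervals of length $N^\ve$, which is an open problem.

Here is the plan of the paper. In \S2 both theorems are derived from one inequality, Theorem~\ref{thm3}, and $\mu$ is split into divisor sums and bilinear sums. The divisor sums are treated in \S3, where they lead to the additive divisor problem twisted by $e(n\theta)$. For this we factor the matrices being counted, in the manner of Bourgain and Kontorovich \cite{BK}, and apply Vinogradov's method. The necessary mean value theorem comes from decoupling for the cone \cite{BD}.

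The bilinear sums occupy \S\S4--6 and fall into three cases. In case (A), $\alpha$ has no very good rational approximation, and the large sieve suffices. In case (B) there is one with a small denominator, and the orbit is locally a sum of a few linear phases. Bilinear sums with such phases were studied by Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}, extending an argument of Walsh. As there, the only obstruction comes from $n^{it}$. We prove what we need by a third moment computation, suggested by the cubic trace of Guth and Maynard \cite{GM}. In case (C) the denominator is large. A positivity argument (Lemma~\ref{small}) replaces the shorter variable of the bilinear sum by a small prime. Cancellation of the kind exploited in \cite{Kat,BSZ} then becomes available, without the loss caused by integers that have no small prime factor.

Throughout, $e(x)=e^{2\pi ix}$, $\|x\|$ is the distance to $\Z$, $\E$ denotes an average over a finite set, and $d_k$ is the $k$-fold divisor function. We take $N$ large and, without loss, $1/2<\beta<1$. Implied constants may depend on $\beta$. We often use the fact that a function on $\T$ with $\beta$-H\"older constant $\Lambda$ is within $O(\Lambda P^{-\beta})$ of its Fej\'er mean of degree $P$.

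\section{Theorems~\ref{thm1} and \ref{thm2}}

\subsection{Reduction to admissible sequences}
Call a sequence $(\xi(n))_{n\in\Z}$ of modulus $1$ \emph{admissible} with constant $\Lambda\ge1$ if
\[
\xi(n+2)=G(n\alpha)\xi(n),\qquad |G(s)-G(t)|\le\Lambda\|s-t\|^\beta,
\]
for some $\alpha\in\R$ and some function $G$ of modulus $1$ on $\T$. The step $2$ allows for $d=-1$ in \eqref{skew}. For $k\ge0$ put $G_k(t)=\prod_{0\le j<k}G(t+2j\alpha)$ and $G_{-k}(t)=\overline{G_k(t-2k\alpha)}$. Then $G_k$ has H\"older constant at most $\Lambda|k|$, and
\begin{equation}\label{cocycle}
\xi(n+2k)=G_k(n\alpha)\xi(n),\qquad G_{k+j}(t)=G_k(t+2j\alpha)G_j(t).
\end{equation}

Let $\kappa>0$ be a small absolute constant, to be fixed in \S3, and set
\begin{equation}\label{Delta}
\Delta=\sup\frac1Y\bigg|\sum_{\substack{n\le Y\\ n\equiv b\ (\mathrm{mod}\ r)}}\mu(n)n^{it}\bigg|,
\end{equation}
the supremum being over $N^\kappa\le Y\le N$, $|t|\le N^2$ and all residue classes. Taking $b=1$ and $r$ large shows that $N^{-\kappa}\le\Delta\le1$.

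\begin{theorem}\label{thm3}
There is $\delta=\delta(\beta)>0$ such that every admissible sequence satisfies
\[
\sum_{n\le N}\mu(n)\xi(n)\ll\Lambda N(\log N)^{O(1)}\Delta^\delta.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
Write $T^nx=(x_n,y_n)$ and $h_1(t)=ct+h(t)$, so that
\[
y_{n+2}=y_n+dh_1(x_n)+h_1(ax_n+\alpha).
\]
Let $\xi(n)=e(b_1x_n+b_2y_n)$ with integers $|b_i|\le P$. If $a=1$, then $\xi$ is admissible with $\Lambda\ll P$. If $a=-1$, then $x_{n+2}=x_n$, so $\xi$ is a combination of four linear phases with bounded coefficients, and linear phases are admissible. If $f$ has H\"older exponent $\gamma<1$, we approximate it by its Fej\'er mean and find that the sum in \eqref{main} is
\[
\ll NP^{-\gamma}+P^3N(\log N)^{O(1)}\Delta^\delta .
\]
We take $P=\lceil\Delta^{-\delta/4}\rceil$, and it remains to estimate $\Delta$.

The quantity in \eqref{Delta} is at most $1/r+1/Y$. After removing the factor $(b,r)$ from $n$, the sum in it is also an average, with bounded coefficients, of sums of $\mu(n)\chi(n)n^{it}$ with $\chi$ modulo $r$. For $r\le\log^AN$ these are $O_A(Y\log^{-A}N)$, by Perron's formula, the Vinogradov--Korobov zero-free region and Siegel's theorem. So $\Delta\ll_A\log^{-A}N$, and Theorem~\ref{thm1} follows.

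Under (i) we have the standard bound $1/L(s,\chi)\ll_\ve(r(|s|+2))^\ve$ for $\Re s\ge\sigma_0+\ve$. Perron's formula then bounds $\Delta$ by a negative power of $N$, and (ii) follows. Conversely, (ii) for rational rotations gives $\sum_{n\le N}\mu(n)\chi(n)\ll_\chi N^{1-\delta}$ for every $\chi$, which implies (i).
\end{proof}

\subsection{A decomposition of $\mu$}
The sequence $\xi(2n)$ is admissible with constant $2\Lambda$. For Theorem~\ref{thm3} it is therefore enough to estimate
\[
S=\sum_{n\le N',\ n\text{ odd}}\mu(n)\xi(n)\qquad(N'\le N).
\]
Put $W=\lfloor\Delta^{-\delta}\rfloor$ and $z=N^{2\kappa}$. The theorem is trivial unless $W\ge\Lambda\log^{10}N$, which we assume from now on.

At most one reduced fraction $a_0/q_0$ satisfies
\begin{equation}\label{q0}
1\le q_0\le N^{2/3},\qquad|q_0\alpha-a_0|\le N^{-3/4}.
\end{equation}
Put $q=2q_0$ if it exists, and $q=2$ otherwise. Let $\chi_0$ be the principal character modulo $q$, and let $\iota$ be the unit of Dirichlet convolution. Define
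\[
\nu(n)=\mu(n)\mathbf 1_{n/(n,q)\le z},\qquad\rho=\iota-\nu*1=(\mu\chi_0\mathbf 1_{>z})*\chi_0 .
\]
The last equality holds because $\mu-\nu=(\mu\chi_0\mathbf 1_{>z})*\mu_q$ and $\mu_q*1=\chi_0$, where $\mu_q$ is the restriction of $\mu$ to the divisors of $q$. Thus $|\rho|\le d_2$, and $\rho$ is supported on integers exceeding $z$ and coprime to $q$. Also $\sum_n|\nu(n)|\le zN^{o(1)}$.

From $\mu*\rho=\mu-\nu$ we obtain a form of Heath-Brown's identity \cite{HB}:
\begin{equation}\label{HB}
\mu_1=3\nu_1-3\nu_1*\nu*1+\nu_1*\nu*\nu*1*1+\mu_1*\rho*\rho*\rho ,
\end{equation}
where $\mu_1$ and $\nu_1$ are the restrictions of $\mu$ and $\nu$ to odd integers.

Let $\Delta_0$ be $N^{-\kappa}$ plus the supremum \eqref{Delta} restricted to $b=0$ and $t=0$. Only principal characters are involved, so the prime number theorem gives
\begin{equation}\label{Delta0}
\Delta_0\ll\min\{\Delta,\ \exp(-(\log N)^{1/3})\}.
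\end{equation}

\begin{lemma}\label{SW}
For $Y\le N$, $|t|\le N^2$ and all $b$, $r$,
\[
\sum_{\substack{m\le Y\\ m\equiv b\ (\mathrm{mod}\ r)}}\rho(m)m^{it}\ll Y\Delta^{1/2}\log^2N,
\qquad
\sum_{r\mid n}\frac{\nu(n)}n\ll r^2\Delta_0^{1/2}\log^2N .
\]
\end{lemma}

\begin{proof}
We have $\rho(m)=\sum\mu(n)\chi_0(l)$, the sum being over $m=nkl$ with $k\mid q^\infty$ and $nk>z$. By Rankin's trick, the terms with $k>N^\kappa$ contribute $\ll YN^{-\kappa+o(1)}$. For each of the other pairs $(k,l)$, the variable $n$ runs over at most one residue class in $(z/k,Y/kl]$, and the sum over $n$ is at most $2\Delta Y/kl$. This proves the first bound.

When $b=t=0$, the same proof allows $\Delta_0$ in place of $\Delta$. The second bound follows on comparing this with
\[
\sum_{m\le N}\rho(m)c_r(m)=-N\varphi(r)\sum_{r\mid n}\frac{\nu(n)}n+O(r^2zN^{o(1)}),
\]
where $c_r(m)=\sum_{k\mid(r,m)}k\mu(r/k)$ is Ramanujan's sum.
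\end{proof}

\section{Theorem~\ref{thm3}: the divisor sums}

In this section we dispose of the second and third terms of \eqref{HB}.

\begin{proposition}\label{propI}
If $f=\nu_1*\nu*1$ or $f=\nu_1*\nu*\nu*1*1$, then
\[
\sum_{n\le N'}f(n)\xi(n)\ll N\Delta^{1/80}.
\]
\end{proposition}

\subsection{The additive divisor problem with a twist}
Write $f_{m,X}(n)=\#\{l\le X:ml\mid n\}$. Let $2\le R\le Y$, let $m_1,m_2,k$ be positive integers not exceeding $R$, let $X_1,X_2\le\sqrt Y$, and let $I\subset(Y/2,Y]$ be an interval. We study
\[
C(\theta)=\sum_{n\in I}f_{m_1,X_1}(n)f_{m_2,X_2}(n+k)e(n\theta).
\]
The case $\theta=0$ is handled by Estermann's classical method \cite{Est}.

\begin{lemma}\label{untw}
With $E_i=m_il_i$,
\[
C(0)=|I|\sum_{\substack{l_1\le X_1,\ l_2\le X_2\\ (E_1,E_2)\mid k}}\frac{(E_1,E_2)}{E_1E_2}+O(R^3Y^{19/20+o(1)}).
\]
\end{lemma}

\begin{proof}
Put $g=(E_1,E_2)$, which must divide $k$, and $E_i'=E_i/g$. The number of $n\in I$ with $E_1\mid n$ and $E_2\mid n+k$ is $|I|/(E_1E_2')$ plus a difference of two terms
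\[
\psi\bigg(\frac y{E_1E_2'}+\frac{(k/g)\overline{E_1'}}{E_2'}\bigg),
\]
where $\psi(t)=\{t\}-1/2$ and $y$ is an endpoint of $I$. The pairs with $l_1l_2\le Y^{19/20}$ give an acceptable error.

For the other pairs fix $g$ and $l_2$, so that $Y^{9/20}/R\le E_2'\le R\sqrt Y$. Then $E_1'=lm_1/(g,m_1)$, where $l$ runs over the integers coprime to $E_2'$ in a subinterval of $[1,\sqrt Y]$. Apply the Erd\H os--Tur\'an inequality with frequencies $j\le Y^{1/20}$. The phase $jy/(E_1E_2')$ is monotone and at most $RY^{1/10}$. By Weil's bound, the incomplete Kloosterman sums which remain after partial summation are
\[
\ll(jk)^{1/2}(E_2')^{1/2+o(1)}(1+\sqrt Y/E_2')\ll R^2Y^{13/40+o(1)}.
\]
So the sum over $l$ is $O(R^3Y^{9/20})$, and we sum over $g$ and $l_2$.
\end{proof}

For minor arcs we need a mean value theorem. We use the decoupling inequality of Bourgain and Demeter \cite[Theorem 1.2]{BD} in its usual discrete form. \emph{Let $\mathcal Y$ be a set of points within $O(\eta)$ of a fixed compact piece, away from the vertex, of a nondegenerate quadratic cone in $\R^3$, with $O(1)$ points in each sector of aperture $\eta^{1/2}$. Then the mean of $|\sum_{y\in\mathcal Y}e(\vartheta\cdot y)|^6$ over a ball of radius $1/\eta$ is $\ll_\ve\eta^{-\ve}|\mathcal Y|^3$.}

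\begin{lemma}\label{mean}
Let $1\le Z\le D$. Let $\mathcal F$ be a set of pairs $v/u<v'/u'$ of consecutive Farey fractions of order $D$, with $1/2\le v/u\le2Z$. Then
\[
\Phi(\vartheta)=\sum_{\mathcal F}e(\vartheta_1uv+\vartheta_2u'v'+\vartheta_3u'v)
\]
satisfies $\|\Phi\|_{L^6(\T^3)}\ll ZD^{1+o(1)}$.
\end{lemma}

\begin{proof}
By the triangle inequality it suffices to prove the bound $D^{1+o(1)}$ when $j-1\le v/u<j$ for a fixed integer $j$. Since $uv'-u'v=1$, the coprime pair $(u,u')$ then determines $v$ and $v'$, so there are at most $D^2$ terms. Moreover $u+u'>D$.

The points $y=(uv,u'v',u'v+\frac12)$ have size $\asymp jD^2$ and satisfy $y_3^2-y_1y_2=\frac14$. After division by $jD^2$ they lie within $O(D^{-4})$ of the cone $y_3^2=y_1y_2$. If $u\ge u'$ then $y_3/y_1=u'/u+O(D^{-2})$, and otherwise $y_3/y_2=u/u'+O(D^{-2})$. Hence each sector of aperture $D^{-2}$ contains $O(1)$ points. Apply decoupling with $\eta=D^{-4}$ and use the periodicity of $|\Phi|$.
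\end{proof}

\begin{lemma}\label{tw}
There is an absolute constant $C_1$ with the following property. If $|\theta-b/r|\le r^{-2}$ with $(b,r)=1$ and $R^{C_1}\le r\le YR^{-C_1}$, then $C(\theta)\ll Y^{1+o(1)}/R$.
\end{lemma}

\begin{proof}
Write $n=l_1n_1$ and $n+k=l_2n_2$, where $m_i\mid n_i$, and put $Z=R^3$. If $l_1l_2\le Y/Z$, then $n$ runs over at most one class modulo $E=[m_1l_1,m_2l_2]\le Y/R$. By Vinogradov's lemma \cite[Chapter 13]{IK}, these terms contribute
\[
\ll Y^{o(1)}\sum_{E\le Y/R}\min(Y/E,\|E\theta\|^{-1})\ll Y^{1+o(1)}/R .
\]
In the remaining terms $l_i>\sqrt Y/Z$ and $1/2<n_2/l_1<2Z$.

Let $D=R^{C_1/4}$. The exponents in the factors $R^{O(1)}$ below do not depend on $C_1$. Choose consecutive Farey fractions of order $D$ with $v/u\le n_2/l_1<v'/u'$, and define integers $s,s',t,t'$ by
\begin{equation}\label{factor}
\begin{pmatrix}l_1&n_2\\ l_2&n_1\end{pmatrix}=\begin{pmatrix}s&s'\\ t&t'\end{pmatrix}\begin{pmatrix}u&v\\ u'&v'\end{pmatrix}.
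\end{equation}
The choice of the Farey pair is equivalent to $s>0$, $s'\ge0$, and the equation $l_2n_2-l_1n_1=k$ becomes $s't-st'=k$. Furthermore
\begin{equation}\label{bilin}
n=st\cdot uv+s't'\cdot u'v'+(st'+s't)\cdot u'v+st'.
\end{equation}

We may discard the terms with $\min(u,u')\le D/R^8$. Indeed, if $u\le D/R^8$, the Farey interval has length at most $2/(uD)$ and accounts for $O(Y/uD)$ pairs $(l_1,n_2)$. Each pair has $O(RZ)$ completions $(l_2,n_1)$, and there are $O(Zu)$ values of $v$. The total is $O(Y/R)$, and the same applies to $u'$. Since $|n_2/l_1-n_1/l_2|\le D^{-2}$, we now have
\[
|s|,|s'|,|t|,|t'|\le U:=2R^8\sqrt Y/D .
\]

Next we separate the variables. Fix $(s,s',t,t')$ modulo $m_1m_2$ and in a cube of side $U/Z'$. The conditions $m_i\mid n_i$ then concern only the Farey pair. Replace the conditions
\[
0<l_i\le X_i,\qquad l_1l_2>Y/Z,\qquad l_1n_1\in I
\]
by the same conditions evaluated, through \eqref{factor}, at the centre of the cube. This affects only solutions of $l_2n_2-l_1n_1=k$, with entries at most $R^{O(1)}\sqrt Y$, for which some $l_i$ lies within $R^{O(1)}\sqrt Y/Z'$ of an end of its range, or $l_1n_1$ or $l_1l_2$ lies within $R^{O(1)}Y/Z'$ of one. There are $\ll R^{O(1)}Y^{1+o(1)}/Z'$ such solutions. This follows from the divisor bound and, in the case of $l_1l_2$, from the fact that $(l_1,l_2)$ has $R^{O(1)}$ completions. Taking for $Z'$ a large fixed power of $R$, we obtain from \eqref{bilin}
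\begin{equation}\label{sep}
C(\theta)\ll\frac{Y^{1+o(1)}}R+R^{O(1)}\sum_{s,s',t,t'}\big|\Phi\big(\theta st,\ \theta s't',\ \theta(st'+s't)\big)\big|
\end{equation}
for some $\Phi$ as in Lemma~\ref{mean}. The sum is over the $\ll U^2Y^{o(1)}$ solutions of $s't-st'=k$ in $[-U,U]^4$.

Every value of $st'+s't$ occurs $\ll Y^{o(1)}$ times, except for $\pm k$, which occur $\ll UY^{o(1)}$ times. Since $D^2\le r\le U^2$ and $D^2\le U$, an arc of length $D^{-2}$ contains $\theta(st'+s't)$ for
\[
\ll Y^{o(1)}\{(U^2/r+1)(r/D^2+1)+U\}\ll Y^{o(1)}U^2D^{-2}
\]
solutions. The polynomial $\Phi^3$ has degree $O(ZD^2)$, so the large sieve on $\T^3$ and Lemma~\ref{mean} give
\[
\sum_{s,s',t,t'}|\Phi|^6\ll Y^{o(1)}U^2D^{-2}(ZD^2)^3\|\Phi\|_6^6\ll Y^{o(1)}Z^9U^2D^{10}.
\]
By H\"older's inequality the last term of \eqref{sep} is $\ll R^{O(1)}Y^{1+o(1)}D^{-1/3}$. This is acceptable when $C_1$ is large.
\end{proof}

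\subsection{Proof of Proposition~\ref{propI}}
At a cost $O(N^{1+o(1)}/z)$ we may delete from $\nu$ and $\nu_1$ the integers whose odd part exceeds $z^2$. The second bound of Lemma~\ref{SW} survives. So does the fact that $\nu*1$ is supported on odd integers, since $\nu(2n)=-\nu(n)$ for odd $n$. At the same cost we may consider separately intervals $I=(Y-Y/z,Y]$ with $Y\ge N/z$.

Put $f_1=\nu*1$ and $f_2=\nu_1*\nu*1$, and let $f_i^-$ be the restriction of $f_i$ to $[1,\sqrt Y]$. On $I$,
\[
f_1*f_2=f_1^-*f_2+f_1*f_2^--f_1^-*f_2^-,
\]
and the last function has $\ell^1(I)$-norm $\ll|I|N^{o(1)}/z$. So we may take for $f$ one of $f_2$, $f_1^-*f_2$ and $f_1*f_2^-$. Each of these is supported on odd integers, is $\ll N^{o(1)}$, and is a signed sum of $O(z^6)$ functions $f_{m,X}$ with $m\ll z^6$ and $X\le\sqrt Y$. Each has the form $\gamma*1$, where $\gamma=\nu*\gamma'$ is supported on $[1,N]$ and $|\gamma'|\le d_3$.

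The number $\Gamma(g)=\sum_{g\mid E}\gamma(E)/E$ is trivially $\ll d_4(g)g^{-1}\log^4N$. By Lemma~\ref{SW} it is also $\ll g^2\Delta_0^{1/2}\log^5N$. Hence $\Gamma(g)\ll g^{-7/8}\Delta_0^{1/60}\log^5N$. For $1\le k\le N$, it follows from $|c_g(k)|\le(g,k)$ and \eqref{Delta0} that
\[
\sum_{(E_1,E_2)\mid k}\gamma(E_1)\gamma(E_2)\frac{(E_1,E_2)}{E_1E_2}=\sum_gc_g(k)\Gamma(g)^2\ll\Delta_0^{1/30}\log^{10}N\sum_{g\mid k}g^{-3/4}\ll\Delta^{1/40},
\]
because the last sum over $g$ is at most $\exp(O((\log N)^{1/4}))$.

Set $R=z^{21}$ and $R_1=R^{C_1+1}$, and fix $\kappa$ so small that $R_1^{400}\le N$. By Lemma~\ref{untw},
\begin{equation}\label{corr}
\sum_{n,\,n+k\in I'}f(n)f(n+k)\ll|I'|\Delta^{1/40}
\end{equation}
for $1\le k\le R_1^2$ and every interval $I'\subset I$ with $|I'|\gg YR_1^{-5}$. For such $I'$ and $1\le r\le R_1$, van der Corput's inequality and \eqref{cocycle} give
\begin{equation}\label{vdc1}
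\bigg|\sum_{n\in I'}f(n)\xi(n)\bigg|^2\ll\frac{|I'|^2N^{o(1)}}z+|I'|\max_{1\le k<z}\bigg|\sum_{n,\,n+2rk\in I'}f(n)f(n+2rk)G_{rk}(n\alpha)\bigg|.
\end{equation}

Suppose first that $\|r\alpha\|\le R_1/Y$ for some $r\le R_1$. Cut $I$ into intervals $I'$ of length $\asymp YR_1^{-5}$. If $n$ and $n'=n+2(ir+j)$ lie in $I'$, where $0\le j<r$, then by \eqref{cocycle} and $\Lambda\le z$,
\[
|G_{rk}(n'\alpha)-G_{rk}(n\alpha)|\le\Lambda rk\|2ir\alpha\|^\beta+\Lambda j\|2rk\alpha\|^\beta\ll1/z .
\]
Since $f$ is supported on odd integers, we may replace $G_{rk}(n\alpha)$ by a constant in \eqref{vdc1}. Then \eqref{corr} finishes the proof.

If there is no such $r$, then by Dirichlet's theorem Lemma~\ref{tw} applies to $\theta=l\alpha$ for all $0<|l|\le z^6$. Use \eqref{vdc1} with $I'=I$ and $r=1$, and replace $G_k$ by its Fej\'er mean of degree $z^6$, with error $O(1/z)$. The constant term is handled by \eqref{corr}. The other terms contribute $\ll z^{18}Y^{1+o(1)}/R\ll|I|/z$ to the inner sum. \qed

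\section{Theorem~\ref{thm3}: the bilinear sums and case (A)}

\subsection{The result and the three cases}
Let $M$ and $L$ be integers with $z/2\le M\le N^{1/3}$ and $N/2W\le X:=ML\le N$. Fix an interval $\mathcal M\subset(M,2M]$ and numbers $|b_n|\le1$ supported on $(L,2L]$, and write
\[
\cB(f)=\frac1X\sum_{m\in\mathcal M}\sum_n\rho(m)b_nf(mn).
\]
The aim of \S\S4--6 is the following bound.

\begin{proposition}\label{propII}
If $\delta$ is small enough in terms of $\beta$, then $\cB(\xi)\ll W^{-3}$.
\end{proposition}

Fix $0<\ve<1/100$ with $(2-10\ve)\beta\ge1+2\ve$. The exponents in factors $W^{O(1)}$ will not depend on $\delta$. We call a quantity \emph{negligible} if it is
\[
\ll W^{O(1)}(\Delta^{1/4}+M^{-\ve/10}).
\]
Since $\Delta\le W^{-1/\delta}$ and $W\le M^\delta$, such a quantity is below any prescribed power of $1/W$ once $\delta$ is small. Only finitely many conditions of this kind are imposed. In particular $L\ge M^{2-\ve}$.

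Put $P=M^{2-10\ve}$ and $K_0=W^{C_0}$, where the absolute constant $C_0$ is specified in \S5.3. We distinguish three cases:
\begin{itemize}
\item[(A)] at most $M^{1-\ve}$ integers $|r|\le4MP$ satisfy $\|r\alpha\|\le1/L$;
\item[(B)] (A) fails and $q_0\le K_0^5$;
\item[(C)] (A) fails and $q_0>K_0^5$.
\end{itemize}

To see that $q_0$ exists when (A) fails, consider the unimodular lattice of points $(r,r\alpha-s)$. It then has more than $M^{1-\ve}$ points in a symmetric rectangle of area $16MP/L\le16M^{1-9\ve}$. They must lie on a line, for otherwise their number would be bounded by a constant times the area. The primitive vector on this line gives a reduced fraction with
\begin{equation}\label{res}
q_0\ll M^{2-9\ve},\qquad|q_0\alpha-a_0|\ll M^\ve/X,
\end{equation}
and this is the fraction \eqref{q0}.

\subsection{Three tools}
Let $p(m)\ge0$ be a summable weight which is $\gg1/M$ for $m\in(M,2M]$ coprime to $q$, and let $V=W^{O(1)}$ be a positive integer. Cauchy's inequality in $m$, followed by van der Corput's inequality in $n$, gives
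\begin{equation}\label{vdc}
|\cB(f)|^2\ll\frac WV\sum_{0\le v<V}\E_{L<n\le2L}|B_v(n)|,\qquad B_v(n)=\sum_{m\ge1}p(m)f(mn+2mv)\overline{f(mn)}.
\end{equation}

Next, for a positive integer $K$ and $j$ modulo $K$, define
\[
\Pi_jf(n)=\sum_{|k|<K}\frac{K-|k|}{K^2}e(-jk/K)f(n+2k).
\]
These operators sum to the identity, they do not increase $\|f\|_\infty$, and
\begin{equation}\label{slow}
|\Pi_jf(n+2)-e(j/K)\Pi_jf(n)|\le2\|f\|_\infty/K .
\end{equation}
Our sequences $f$ will have a \emph{spectral measure} $\sigma$ on $\T$, for which $\hat\sigma(k)=\int e(k\theta)\,d\sigma(\theta)$ is the mean value of $f(n+2k)\overline{f(n)}$, in a sense specified each time. If $\mathcal S\subset\Z/K\Z$, the spectral measure of $f-\sum_{j\in\mathcal S}\Pi_jf$ is $\psi^2\sigma$, where
\begin{equation}\label{psi}
\psi(\theta)=\sum_{j\notin\mathcal S}\varpi(\theta-j/K),\qquad\varpi(\theta)=|\E_{0\le k<K}e(k\theta)|^2\ll(1+K\|\theta\|)^{-2}.
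\end{equation}
We have $0\le\psi\le1$. Moreover $\psi(\theta)\ll1/Z$ if $\mathcal S$ contains every $j$ with $\|\theta-j/K\|\le Z/K$.

The third tool is the only place in \S\S4--6 where cancellation in $\rho$ is used.

\begin{lemma}\label{major}
Let $1\le v\le R=W^{O(1)}$, $b\in\Z$ and $|\tau|\le M^2$. If $|g|\le1$ and
\[
\sum_{X<n\le4X}\bigg|g(n+2)-e\bigg(\frac bv+\frac{\tau L}{vn}\bigg)g(n)\bigg|\le RL,
\]
then $\cB(g)$ is negligible.
\end{lemma}

\begin{proof}
Put $t_0=\pi\tau L/v$. On each parity class in $(X,4X]$ we can write $g(n)=e(bn/2v)n^{it_0}s(\log n)$. Here $|s|\le1$, the support of $s$ has length $O(1)$, and the total variation of $s$ is $O(RL)$.

Let $U=L\Delta^{-1/2}\le X$. Convolving $s$ with a band-limited Schwartz kernel of width $1/U$ produces a bounded function
\[
s_1(y)=\int_{-U}^U\phi(t)e^{ity}\,dt,\qquad\int|\phi|^2\ll1,
\]
which has total variation $O(RL)$ and satisfies $\int|s-s_1|\ll R\Delta^{1/2}$. Thus $\sum_{X<n\le4X}|s-s_1|(\log n)\ll RX\Delta^{1/2}$. By Cauchy's inequality, replacing $s$ by $s_1$ changes $\cB(g)$ negligibly.

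After splitting $m$ and $n$ into classes modulo $2v$, we are left with $O(R^2)$ integrals
\[
\int_{-U}^U|\phi(t)|\,\bigg|\frac1M\sum_m\rho(m)m^{i(t+t_0)}\bigg|\,\bigg|\frac1L\sum_nb_nn^{i(t+t_0)}\bigg|\,dt .
\]
By Lemma~\ref{SW} and the mean value theorem for Dirichlet polynomials, each is $\ll\Delta^{1/2}(U/L)^{1/2}\log^2N=\Delta^{1/4}\log^2N$.
\end{proof}

\subsection{Proof of Proposition~\ref{propII} in case (A)}
By \eqref{cocycle}, the sequence $\int_\T G_k$ is positive definite, so it equals $\hat\sigma(k)$ for a probability measure $\sigma$. Take $V=W^7$, $K=M$, and
\[
\mathcal S=\{j:\|vj/M\|\le2V^2/M\text{ for some }1\le v<V\}.
\]
Then $|\mathcal S|\ll V^3$. For $j\in\mathcal S$, \eqref{slow} and Lemma~\ref{major} with $\tau=0$ show that $\cB(\Pi_j\xi)$ is negligible.

Let $f=\xi-\sum_{j\in\mathcal S}\Pi_j\xi$. Then $f(n+2k)\overline{f(n)}=F_k(n\alpha)$, where $F_k$ is a combination of the functions $G_{k+k_1}\overline{G_{k_2}}$ with $|k_i|<M$, and $\int_\T F_k=\int e(k\theta)\psi^2\,d\sigma$. For $0\le k\le2MV$, the function $F_k$ is bounded by $W^{O(1)}$ and has H\"older constant $\ll W^{O(1)}M$. Hence it differs negligibly from its Fej\'er mean of degree $P$. With $p=M^{-1}\mathbf 1_{(M,2M]}$ in \eqref{vdc} we obtain, up to a negligible error,
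\[
B_v(n)=\int\E_{M<m\le2M}e(mv\theta)\,\psi^2\,d\sigma+\frac1M\sum_{M<m\le2M}\ \sum_{0<|l|\le P}c_{m,l}\,e(lmn\alpha),
\]
where $\sum_l|c_{m,l}|^2\le W^{O(1)}$.

By (A) and the divisor bound, an arc of length $1/L$ contains $lm\alpha$ for at most $M^{1-\ve+o(1)}$ pairs $(l,m)$. By the large sieve, the double sum therefore has mean square $\ll W^{O(1)}M^{-\ve+o(1)}$ over $L<n\le2L$.

The integral is at most $1$. For $1\le v<V$ it is $O(1/V)$: if $\|v\theta\|\le V/M$ then $\psi(\theta)\ll1/V$, and otherwise the average over $m$ is $O(1/V)$. Hence $|\cB(f)|^2\ll W/V=W^{-6}$. \qed

\section{Theorem~\ref{thm3}: periodic models and case (B)}

\subsection{Models}
From now on (A) fails, so \eqref{res} holds and $q=2q_0$. Put $H=\lfloor M^{2-5\ve}/q\rfloor\ge1$, and cut $(1,4]$ into \emph{cells} of length $1/H$. As $x=n/X$ runs over a cell, $n(\alpha-a_0/q_0)$ stays within $O(M^{-2+6\ve})$ of a number $t_x$ depending only on the cell. Define a sequence $u^0_x$ on $\Z$ by
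\begin{equation}\label{u0}
u^0_x(0)=u^0_x(1)=1,\qquad u^0_x(n+2)=G(t_x+na_0/q_0)\,u^0_x(n).
\end{equation}
Then $\xi(n)=w(n)u^0_{n/X}(n)$ on $(X,4X]$, where $|w|=1$ and
\begin{equation}\label{w}
w(n+2)-w(n)\ll M^{-1-\ve}
\end{equation}
whenever $n/X$ and $(n+2)/X$ lie in the same cell.

A \emph{model} is a family $u=(u_x)_{x\in\R}$ of sequences on $\Z$ with the following properties. It is bounded by $W^{O(1)}$, it vanishes for $x\notin(1,4]$, and it is constant in $x$ on each cell. For each $k$ and $x$, the function
\[
F(k;x,r)=u_x(r+2k)\overline{u_x(r)}
\]
has period $q$ in $r$. Finally, the spectral measure $\sigma_x$, defined by $\hat\sigma_x(k)=\E_{r\bmod q}F(k;x,r)$, has mass at most $1$.

Thus $u^0$ is a model. If $u$ is a model, so are $\Pi_ju_x$ and $u_x-\sum_{j\in\mathcal S}\Pi_ju_x$, where $j$ and $\mathcal S$ may depend on the cell and $|\mathcal S|\le W^{O(1)}$. We write $\cB[u]=\cB(f)$ with $f(n)=w(n)u_{n/X}(n)$. Our task is to estimate $\cB[u^0]$.

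For $K\ge1$ we use the weights
\begin{equation}\label{pK}
p_K(k)=K^{-1}e^{-|k|/K},\qquad\hat p_K(\theta)=\sum_kp_K(k)e(k\theta)\asymp(1+K\|\theta\|)^{-2}.
\end{equation}
For a model $u$ put
\[
B_v(y,s)=\sum_{\substack{m\ge1\\ (m,q)=1}}p_M(m)F(mv;my/M,ms),\qquad\|B_v\|^2=\int_1^2\E_{s\bmod q}|B_v(y,s)|^2\,dy .
\]
Then, for $V=W^{O(1)}$,
\begin{equation}\label{vdcm}
|\cB[u]|^4\ll W^2\bigg(\frac1{V^2}+\frac1V\sum_{1\le v<V}\|B_v\|^2\bigg).
\end{equation}

To prove this, use \eqref{vdc} with $p=p_M\chi_0$. Only $m\le4M$ contribute. By \eqref{w}, for each such $m$ and all but $O(VH)$ values of $n$, the product $f(mn+2mv)\overline{f(mn)}$ differs negligibly from $F(mv;mn/X,mn)$. So $B_v(n)$ may be replaced by $B_v(n/L,n)$. Each term of $B_0(n/L,n)$, and each term in the expansion of $|B_v(n/L,n)|^2$, is $q$-periodic on $O(H)$ intervals which partition $(L,2L]$. As $Hq/L\le M^{-4\ve}$, the average over $n$ may be replaced by the average over $y$ and $s$. Finally $\E_sB_0(y,s)\ll1$, because $(m,q)=1$.

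\subsection{A third moment estimate}
On $\R$ we write $\hat\cK(\tau)=\int\cK(t)e(-\tau t)\,dt$.

\begin{lemma}\label{tail}
For $k\ne0$ let $f_k$ be a function bounded by $A$, constant on cells, and zero outside $(1,4]$. Put
\[
\cK(t)=\frac1{|t|}\sum_{k\ne0}p_M(k)f_k\Big(\frac k{Mt}\Big),\quad\text{so that}\quad\hat\cK(\tau)=\sum_{k\ne0}p_M(k)\int f_k(x)e\Big(-\frac{\tau k}{Mx}\Big)\frac{dx}x .
\]
Then $|\cK(t)|\le4Ae^{-|t|}$, and $\int_{|\tau|>H'}|\hat\cK|^2\ll A^2(H/H')\log M$ for $H'>0$.
\end{lemma}

\begin{proof}
Only those $k$ with the sign of $t$ and $M|t|<|k|\le4M|t|$ contribute, which gives the first bound. The $k$th term has total variation $\ll AHe^{-|k|/M}/|k|$. Hence
\[
\int|\cK(t+\eta)-\cK(t)|^2\,dt\ll\eta A^2H\log M\qquad(\eta>0).
\]
Average over $0<\eta<1/H'$ and apply Plancherel's theorem.
\end{proof}

\begin{lemma}\label{third}
Let $\sigma_x$ be positive measures on $\T$ of mass at most $2$, constant on cells and zero for $x\notin(1,4]$. Let $H\le H'\le M^{2-\ve}$, and suppose that
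\[
\lambda(\tau):=\iint\hat p_M\Big(\theta-\frac\tau{Mx}\Big)\,d\sigma_x(\theta)\frac{dx}x\le\eta\qquad(|\tau|\le H').
\]
Then
\[
\int_1^2\bigg|\sum_{m\ge1}p_M(m)\hat\sigma_{my/M}(m)\bigg|^2dy\ll\eta^{1/3}+\frac H{H'}\log M+M^{-\ve/7}.
\]
\end{lemma}

\begin{proof}
Take $f_k(x)=\hat\sigma_x(k)$ in Lemma~\ref{tail}. Then $\hat\cK=\lambda-\lambda_0$ for a constant $0\le\lambda_0\ll1/M$. The substitution $t=1/y$ shows that the integral to be estimated is at most $\int|\cK|^2$. Put $\phi(\tau)=\max(0,1-|\tau|/H')$. By Plancherel's theorem and Lemma~\ref{tail}, it is enough to prove that $\int\phi\lambda^2\ll\eta^{1/3}+M^{-\ve/7}$.

Inserting the definition of one factor $\lambda$ and using \eqref{pK}, we get
\begin{equation}\label{Yx}
\int\phi\lambda^2\ll\int_1^4Y(x)\,dx,\qquad Y(x)=\sup_{\tau_0}\int_{[\tau_0,\tau_0+1]+Mx\Z}\phi\lambda .
\end{equation}
Fix a smooth function $\Omega\ge\mathbf 1_{[-1,1]}$ supported on $[-2,2]$, and put
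\[
g=(\phi\hat\cK)*\Omega,\qquad g_x(\tau)=\sum_{k\in\Z}g(\tau+Mxk).
\]
The real function $g_x$ differs by $O(M^{-\ve})$ from the periodization of $(\phi\lambda)*\Omega$. So $g_x\ge-O(M^{-\ve})$ everywhere, and $g_x\ge Y(x)-O(M^{-\ve})$ on an interval of length $1$.

Since $\cK$ is bounded and $\|\hat\phi\|_1=1$, we have $|\hat g|\ll|\hat\Omega|$. By Parseval's identity, $\int_0^{Mx}g_x^2\ll1$. It follows that
\[
Y(x)^3\ll M^{-\ve}+\bigg|\int_0^{Mx}g_x^3\bigg|=M^{-\ve}+\bigg|\sum_{\mathbf k\in\Z^2}\Theta(Mx\mathbf k)\bigg|,
\]
where $\Theta(\tau_1,\tau_2)=\int g(\tau)g(\tau+\tau_1)g(\tau+\tau_2)\,d\tau$. The term $\mathbf k=0$ is at most $\|g\|_\infty\|g\|_2^2\ll\eta+1/M$. The other terms vanish unless $|\mathbf k|\ll M^{1-\ve}$.

We have $|\hat\Theta(t_1,t_2)|\ll|\hat\Omega(t_1)\hat\Omega(t_2)|$. By Sobolev's inequality, the supremum of $|\Theta|$ over the unit disc about a variable point therefore has $L^2(\R^2)$-norm $O(1)$. Write $\mathbf k=l\mathbf k_0$ with $l\ge1$ and $\mathbf k_0$ primitive. Fix $l$ and a dyadic range $|\mathbf k_0|\asymp R$, where $lR\ll M^{1-\ve}$. The directions of the $\mathbf k_0$ are separated by $\gg R^{-2}$. So the segments $\{Mxl\mathbf k_0:1\le x\le4\}$, which have length $\asymp MlR$, are at mutual distance $\gg M/R$, and their unit neighbourhoods are disjoint. Hence
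\[
\sum_{\mathbf k_0}\int_1^4|\Theta(Mxl\mathbf k_0)|\,dx\ll R\bigg(\sum_{\mathbf k_0}\int_1^4|\Theta(Mxl\mathbf k_0)|^2dx\bigg)^{1/2}\ll\frac R{(MlR)^{1/2}}\ll\frac{M^{-\ve/2}}l .
\]
Summing over $l$ and $R$ gives $\int_1^4Y^3\ll\eta+M^{-\ve/2}\log^2M$. The lemma follows from \eqref{Yx} and H\"older's inequality.
\end{proof}

\subsection{Nearly linear models}

\begin{proposition}\label{linear}
For every positive integer $C$ there is an integer $C'$ such that the following holds when $\delta$ is small in terms of $C$ and $\beta$. Let $u$ be a model with $|u|\le1$ and
\[
|u_x(n+2)-\zeta_xu_x(n)|\le2W^{-C'}
\]
for all $x$ and $n$, where $|\zeta_x|=1$. Then $\cB[u]\ll W^{-C}$.
\end{proposition}

\begin{proof}
Put $V=W^{4C+2}$, $Z=V^3$ and $H'=ZH$. Exponents $O(1)$ in this proof may depend on $C$.

\emph{Step 1: removing the major arcs.} For $1\le v\le2V$ and $|\tau|\le H'$, consider the tube
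\[
\{(x,\theta):\|v\theta-\tau/(Mx)\|\le Z/M\}.
\]
The measure $d\sigma_x(\theta)\,dx/x$ has mass less than $2$. So we can choose greedily at most $2Z$ tubes, with parameters $(v_l,\tau_l)$, such that every tube has mass at most $1/Z$ outside their union. Let $x^*$ be the right endpoint of the cell of $x$. With $K=M$ in the definition of $\Pi_j$, put
\[
\mathcal S_x=\bigg\{j:\Big\|\frac{v_lj}M-\frac{\tau_l}{Mx^*}\Big\|\le\frac{3VZ}M\text{ for some }l\bigg\},\qquad u^\flat_x=u_x-\sum_{j\in\mathcal S_x}\Pi_ju_x .
\]
On a cell, $\tau_l/x$ varies by at most $Z$. Hence the multiplier \eqref{psi} is $O(1/Z)$ on the chosen tubes. The spectral measures $\sigma^\flat_x$ of $u^\flat$ therefore give mass $O(1/Z)$ to every tube, and by \eqref{pK},
\begin{equation}\label{notube}
\iint\hat p_M\Big(v\theta-\frac\tau{Mx}\Big)\,d\sigma^\flat_x(\theta)\frac{dx}x\ll\frac1Z\qquad(1\le v\le2V,\ |\tau|\le H').
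\end{equation}

Every $j\in\mathcal S_x$ is congruent modulo $M$ to $\lfloor(Mb+\tau_l/x^*)/v_l\rfloor+k$ for some $l$, some $0\le b<v_l$ and some $|k|\le3VZ+1$. Thus $u-u^\flat$ is a sum of $W^{O(1)}$ models indexed by $(l,b,k)$, each equal on every cell either to $0$ or to the corresponding $\Pi_ju_x$. For $x=n/X$ we have
\[
\frac jM\equiv\frac b{v_l}+\frac{\tau_lL}{v_ln}+O\Big(\frac{VZ}M\Big)\pmod1 .
\]
There are only $3H\le L$ cells, so \eqref{slow} and \eqref{w} show that Lemma~\ref{major} applies to each of these models. Hence $\cB[u]-\cB[u^\flat]$ is negligible.

\emph{Step 2: removing the dependence on $s$.} Let $F$ and $B_v$ now refer to $u^\flat$. Put $A=1+\max_x|\mathcal S_x|\ll VZ^2$ and $Q=W^{C'/2}$. We have $|F|\le A^2$ and $F(k;x,r+2)-F(k;x,r)\ll A^2Q^{-2}$. Expand $F$ in the characters $e(br/q)$, and recall that $q=2q_0$. By Parseval's identity, the frequencies with $\|b/q_0\|>1/Q$ contribute $O(A^4Q^{-2})$ to $\|B_v\|^2$.

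By orthogonality in $s$, the frequencies with $0<\|b/q_0\|\le1/Q$ contribute $O(A^4\mathcal N/M)$. Here $\mathcal N$ is the maximum, over $b_0$, of the number of solutions of
\[
mb\equiv b_0\pmod{q_0},\qquad1\le m\le4M,\quad(m,q)=1,\quad0<|b|\le q_0/Q .
\]
For every solution, $(b,q_0)=(b_0,q_0)=:g$. With $q'=q_0/g\le M^2$, the nonzero integer $mb/g$ lies in a fixed reduced class modulo $q'$ and has size at most $Y=4Mq'/Q$. Shiu's theorem \cite{Shi} bounds the sum of $d_2$ over a reduced class modulo $q'\le Y^{3/4}$ in $[1,Y]$ by $O(Y\log Y/\varphi(q'))$. Hence $\mathcal N\ll(M/Q)\log^2N$. We choose $C'$ so large that both contributions are $O(1/V)$.

\emph{Step 3: the remaining frequencies.} The frequencies $b=0$ and $b=q_0$ together give the mean of $F(k;x,\cdot)$ over the parity class of $r$. This mean is $\hat\sigma_{x,r}(k)$, for positive measures with $\sigma_{x,0}+\sigma_{x,1}=2\sigma^\flat_x$. Since $m$ is odd, $ms$ has the parity of $s$, and so
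\[
\frac1V\sum_{1\le v<V}\|B_v\|^2\ll\frac1V+\frac1V\sum_{r=0,1}\ \sum_{|v|\le2V}\Big(1-\frac{|v|}{2V}\Big)\int_1^2\bigg|\sum_{\substack{m\ge1\\ (m,q)=1}}p_M(m)\hat\sigma_{my/M,r}(mv)\bigg|^2dy .
\]
Expand the square and sum over $v$ first. The Fej\'er kernel is nonnegative, so every pair $(m,m')$ gives a nonnegative term. We may therefore drop the condition $(m,q)=1$.

The integral is $O(1)$ for $v=0$, and it is even in $v$. For $v\ge1$, apply Lemma~\ref{third} to the images of the $\sigma_{x,r}$ under $\theta\mapsto v\theta$. By \eqref{notube} we may take $\eta\ll1/Z$, so the integral is $O(1/V)$. Now \eqref{vdcm} gives $|\cB[u^\flat]|^4\ll W^2/V=W^{-4C}$.
\end{proof}

We can now fix $C_0$. It is the larger of $1000$ and the value of $C'$ which corresponds to $C=53$.

\begin{proof}[Proof of Proposition~\ref{propII} in case (B)]
By \eqref{u0}, the ratio $u^0_x(n+2q_0)/u^0_x(n)$ depends only on $x$ and the parity of $n$. On each parity class, $u^0_x$ is therefore a linear phase times a sequence of period $2q_0$. Expanding the latter in a Fourier series, we write $u^0$ as a sum of $2q_0$ models $u$ with $|u|\le1$ and $u_x(n+2)=\zeta_xu_x(n)$. Apply Proposition~\ref{linear} to each of them with $C=5C_0+3$.
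\end{proof}

\section{Theorem~\ref{thm3}: case (C)}

\subsection{Passing to small primes}
When $q_0$ is large, the products $lm$ of \S4.3 may fall into the same classes modulo $q_0$ far too often. This would not happen if $m$ were very small, and the next lemma allows us to make it so.

\begin{lemma}\label{small}
Let $u$ be a model, let $v,J\le W^{O(1)}$ be positive integers, and let $\cJ$ be a nonempty set of primes in $(J,2J]$ which do not divide $q$. Put
\[
D_k(y,s)=\E_{j\in\cJ}F(jkv;jy/J,js),\qquad\|D_k\|^2=\int_0^\infty\E_{s\bmod q}|D_k(y,s)|^2\frac{dy}y .
\]
Then, up to a negligible error,
\[
\|B_v\|^2\ll\sum_{k\in\Z}p_{K_0}(k)\|D_k\|^2 .
\]
\end{lemma}

\begin{proof}
For $\tau\in\R$ and a real, even, summable weight $p$ on $\Z$, define a matrix indexed by the residues modulo $2qv$:
\[
A_p(r',r)=\sum_{k:\ r+2vk\equiv r'}p(k)\int F(kv;x,r)e\Big(-\frac{\tau k}{Mx}\Big)\frac{dx}x .
\]
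For any function $\phi$ modulo $2qv$, the sequence
\[
k\mapsto\E_r(u_x\bar\phi)(r+2vk)\overline{(u_x\bar\phi)(r)}
\]
is positive definite. It follows that $A_p$ is positive semidefinite whenever $\hat p\ge0$.

Take $p=p_M$ and $K=M/J$, and let $p'$ be the weight with $\hat p'(\theta)=\E_j\hat p_K(j\theta)$. By \eqref{pK}, $0\le\hat p\le C\hat p'$ for an absolute constant $C$. Hence $0\le A_p\le CA_{p'}$. This persists when both matrices are averaged over the conjugations by $r\mapsto gr$, where $g$ is a unit modulo $2qv$. The averaged matrix vanishes outside the positions $(s+2vl,s)$, with $l$ modulo $q$, and its entry there is
\[
\mathcal A_p(\tau;s,l)=\E_{g\in(\Z/q\Z)^\times}\sum_{k\equiv gl\ (\mathrm{mod}\ q)}p(k)\int F(kv;x,gs)e\Big(-\frac{\tau k}{Mx}\Big)\frac{dx}x .
\]
For matrices $0\le A\le A'$ one has $\operatorname{tr}A^2\le\operatorname{tr}AA'\le\operatorname{tr}A'^2$. With $H'=HM^\ve$, we deduce that
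\begin{equation}\label{HS}
\mathcal I(p)\ll\mathcal I(p'),\qquad\text{where}\quad\mathcal I(p)=\varphi(q)\sum_{l\bmod q}\E_s\int_{-H'}^{H'}|\mathcal A_p(\tau;s,l)|^2\,d\tau .
\end{equation}

On the left of \eqref{HS} we keep only the units $l$. For these, $\mathcal A_p(\tau;ls,l)=\hat\cK_s(\tau)/\varphi(q)$, where $\cK_s$ is the function of Lemma~\ref{tail} with $f_k(x)=\chi_0(k)F(kv;x,ks)$. For $t>0$ we have $\cK_s(t)=t^{-1}B_v(1/t,s)$. By that lemma, up to a negligible error,
\[
\mathcal I(p)\ge\E_s\int|\cK_s|^2\ge\|B_v\|^2 .
\]

On the right, replacing $g$ by $jg$ and $x$ by $jy/J$ gives
\[
\mathcal A_{p'}(\tau;s,l)=\E_g\sum_{k\equiv gl}p_K(k)\int D_k(y,gs)e\Big(-\frac{\tau k}{Ky}\Big)\frac{dy}y .
\]
The term $k=0$ occurs only for $l=0$. Its contribution to $\mathcal I(p')$ is $\ll W^{O(1)}qH'/M^2$, which is negligible. The other terms form the Fourier transform of
\[
\cK'(t)=\frac1{|t|}\E_g\sum_{\substack{k\equiv gl\\ 0<|k|\le4K|t|}}p_K(k)D_k\Big(\frac k{Kt},gs\Big).
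\]
Put $d=(l,q)$. Only multiples $k$ of $d$ occur here, each for a proportion at most $1/\varphi(q/d)$ of the units $g$. So the total weight in the definition of $\cK'(t)$ is $\ll1/(d\varphi(q/d))\le1/\varphi(q)$. By Cauchy's inequality,
\[
\varphi(q)|\cK'(t)|^2\ll\frac1{|t|}\E_g\sum_{0\ne k\equiv gl}p_K(k)\Big|D_k\Big(\frac k{Kt},gs\Big)\Big|^2 .
\]
Integrate in $t$, average over $s$ and sum over $l$. Plancherel's theorem gives $\mathcal I(p')\ll\sum_kp_K(k)\|D_k\|^2$, up to a negligible error.

Finally, $\E_s|D_k(y,s)|^2=\E_{j,j'}\E_sU(s+2vk)\overline{U(s)}$ with $U(s)=u_{jy/J}(js)\overline{u_{j'y/J}(j's)}$. So the sequence $\|D_k\|^2$ is positive definite. Since $\hat p_K\ll\hat p_{K_0}$, we may replace $K$ by $K_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{propII} in case (C)}
Use the operators $\Pi_l$ with $K=K_0$. Let $\sigma^0_x$ be the spectral measure of $u^0_x$, and put
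\[
\mathcal S_x=\Big\{l:\int\varpi(\theta-l/K_0)\,d\sigma^0_x(\theta)\ge W^{-50}\Big\},\qquad u_x=u^0_x-\sum_{l\in\mathcal S_x}\Pi_lu^0_x .
\]
Then $|\mathcal S_x|\le W^{50}$. By \eqref{slow} and the choice of $C_0$, the difference $u^0-u$ is a sum of $W^{50}$ models to which Proposition~\ref{linear} applies with $C=53$. Its contribution is $O(W^{-3})$. In view of \eqref{vdcm} with $V=W^7$, it remains to prove that the model $u$ satisfies
\begin{equation}\label{goal}
\|B_v\|^2\ll W^{-14}\qquad(1\le v<W^7).
\end{equation}

We have $|F|\ll W^{100}$. By \eqref{psi}, every arc $I$ of length $1/K_0$ satisfies
\begin{equation}\label{arc}
\sigma_x(I)\le\sum_{l\notin\mathcal S_x}\int_I\varpi(\theta-l/K_0)\,d\sigma^0_x\ll\sum_{n\ge1}\min(W^{-50},n^{-2})\ll W^{-25}.
\end{equation}
Apply Lemma~\ref{small} with $J=W^{220}$, taking for $\cJ$ all the primes in $(J,2J]$ which do not divide $q$. Since $W\ge\log^{10}N$, we have $|\cJ|\gg J/\log N$.

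It follows from \eqref{u0}, as in \S4.3, that $F(jkv;x,r)$ is the value at $ra_0/q_0$ of a function on $\T$ which is $O(W^{100})$ and has H\"older constant $\ll W^{330}(|k|+K_0)$. Replace that function by its Fej\'er mean of degree $K_0^4$. As $q_0>K_0^5$, averaging over $r$ identifies the constant term, and we get
\[
F(jkv;jy/J,js)=\hat\sigma_{jy/J}(jkv)+\sum_{0<|l|\le K_0^4}c_{j,l}\,e\Big(\frac{ljsa_0}{q_0}\Big)+O\bigg(\frac{W^{330}(|k|+K_0)}{K_0^2}\bigg),
\]
where $\sum_l|c_{j,l}|^2\ll W^{200}$. We estimate the contributions of the three terms to $\sum_kp_{K_0}(k)\|D_k\|^2$, noting that only $1/2<y<4$ matters.

The error term contributes $O(W^{660}K_0^{-2})$.

In the middle term $|lj|<q_0/2$, so distinct products $lj$ give orthogonal characters. Each product arises from $O(\log N)$ primes $j$. The contribution is $\ll W^{200}|\cJ|^{-1}\log N\ll W^{-19}$.

For the first term we use Cauchy's inequality in $j$ and return to the variable $x=jy/J$. The term $k=0$ contributes $O(1/K_0)$. A nonzero integer $n$ has the form $jkv$ in $O(\log2|n|)$ ways. With $K_1=4vJK_0$ we therefore have, by \eqref{pK} and \eqref{arc},
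\begin{align*}
\E_j\sum_{k\ne0}p_{K_0}(k)|\hat\sigma_x(jkv)|^2&\ll v\log^2N\sum_np_{K_1}(n)|\hat\sigma_x(n)|^2\\
&=v\log^2N\iint\hat p_{K_1}(\theta-\theta')\,d\sigma_x(\theta)\,d\sigma_x(\theta')\ll W^{-17}.
\end{align*}
This proves \eqref{goal}, and Proposition~\ref{propII} is established. \qed

\begin{proof}[Proof of Theorem~\ref{thm3}]
Insert \eqref{HB} into $S$. The first term contributes $\ll zN^{o(1)}$, and the next two are covered by Proposition~\ref{propI}.

In the last term, split the three variables of $\rho$ into dyadic ranges. Let $m\in(M,2M]$ be one whose range is lowest, so that $z/2\le M\le N^{1/3}$. Combine the remaining variables into $n$, which then has a coefficient at most $d_5(n)$. Cut $(M,2M]$ into $W$ equal intervals $(M',M'']$ and replace the condition $mn\le N'$ by $M'n\le N'$. Discard the $n$ with $n\le N/(MW)$ or $d_5(n)>W$. By standard estimates for divisor functions, these changes cost $O(N(\log N)^{O(1)}/W)$.

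After a dyadic decomposition in $n$, we are left with $O(W\log^4N)$ sums of the form $WX\cB(\xi)$. Proposition~\ref{propII} now gives $S\ll N(\log N)^{O(1)}/W$, as required.
\end{proof}

\section{Appendix: small H\"older exponents}

The condition $\beta>1/2$ enters through the choice of $\ve$ in \S4.1. When $k$ is about $M$, the function $G_k$ has about $M^{1/\beta}$ relevant frequencies, and we needed this to be less than both $M^2$ and $N/M$. The next proposition shows that removing the condition altogether would require new results on short intervals.

\begin{proposition}
Suppose that the conclusion of Theorem~\ref{thm1} holds for an exponent $\beta\in(0,1)$, and put $H=N^{\beta/(1+\beta)}$. Then for every $A$, uniformly in $\theta$,
\[
\sum_{1\le j\le N/H}\bigg|\sum_{(j-1)H<n\le jH}\mu(n)e(n\theta)\bigg|\ll N\log^{-A}N .
\]
\end{proposition}

\begin{proof}
Let $\eta=\log^{-A}N$. Choose a smooth function $0\le\phi\le1$, supported in $(0,1)$ and equal to $1$ on $[\eta,1-\eta]$, with $\phi''\ll\eta^{-2}$. For signs $\epsilon_j$, let $\Phi$ be the $N$-periodic function which equals $\eta^2\sum_{j\le N/H}\epsilon_j\phi(t/H-j+1)$ on $[0,N]$. Put
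\[
h_\pm(x)=\theta\pm\big(\Phi(Nx+1)-\Phi(Nx)\big).
\]
Then $h_\pm-\theta\ll1/H$ and $h_\pm'\ll N/H^2$, so $h_\pm$ has H\"older constant $\ll N^\beta H^{-1-\beta}=1$.

With $a=d=1$, $c=0$ and $\alpha=1/N$, the orbit of $(0,0)$ has $y_n=n\theta\pm\Phi(n)$. Subtracting the two estimates \eqref{main} for $f=e(y)$ gives
\[
\sum_{n\le N}\mu(n)e(n\theta)\sin(2\pi\Phi(n))\ll\eta^3N .
\]
Divide by $\sin(2\pi\eta^2)$, and estimate trivially the $O(\eta N)$ terms near the ends of the intervals. It remains to choose the $\epsilon_j$ as the signs of the real parts, and then of the imaginary parts, of the short sums.
\end{proof}

To our knowledge such a bound is not known, even for $\theta=0$, below the range $H\ge N^{2/15+\ve}$ supplied by the zero density estimate of Guth and Maynard \cite{GM}. That range corresponds to $\beta>2/13$. Our threshold $\beta=1/2$ corresponds to $H=N^{1/3}$, which is also the limit reached in \cite{MRSTT} for a frequency that varies with the interval.

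\end{document}
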